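\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\newcommand{\FF}{\mathbf F}
\newcommand{\WW}{\mathbf W}
\newcommand{\YY}{\mathbf Y}
\newcommand{\eeta}{\boldsymbol\eta}
\newcommand{\Gc}{{\Gamma_c}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
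\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dive}{div}

\title{\Large Thermal effects in adhesive contact:\\ a short proof of global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the model of Bonetti, Bonfanti and Rossi for a
viscoelastic body in adhesive contact with a rigid support, in which the
temperatures of the body and of the glue obey two entropy balances. We give a
short proof of their global existence theorem, with no additional assumption on
the nonlinearities or on the data. The temperatures are eliminated by a
Legendre transform, so that each step of a time discretization becomes a single
minimization problem. The time step is the only approximation parameter, and no
fixed point or continuation argument is needed.
\end{abstract}

\section{Introduction}

This note concerns a thermoviscoelastic body glued to a rigid support, when the
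body and the glue may have different temperatures. Starting from Fr\'emond's
theory of adhesion \cite{Fre}, Bonetti, Bonfanti and Rossi derived a model for
this situation and showed that it has solutions on every time interval
\cite[Thm.~1]{BBR}. Our purpose is to prove their theorem by a simpler method.

\subsection{The model and the PDE system}

The body occupies a domain $\Omega\subset\R^3$. It is clamped on
$\Gamma_1\subset\partial\Omega$, loaded on $\Gamma_2$, and glued to the support
along $\Gc$. The unknowns are its temperature $\teta$ and displacement $\uu$,
the temperature $\teta_s$ of the glue, and the fraction $\chi$ of active bonds.
With the stress $\Sigma=K\eps(\uu)+K_v\eps(\uu_t)+\teta\mathbf 1$, the system is
\begin{align*}
&\partial_t\ell(\teta)-\dive\uu_t-\Delta\teta\ni h,
 \qquad -\dive\Sigma=\mathbf f &&\text{in }\Omega\times(0,T),\\
&\partial_t\ell(\teta_s)-\partial_t\lambda(\chi)-\Delta\teta_s
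 \ni k(\chi)(\teta-\teta_s) &&\text{in }\Gc\times(0,T),\\
&\chi_t-\Delta\chi+\beta(\chi)+\sigma'(\chi)
 \ni-\lambda'(\chi)\teta_s-\tfrac12|\uu|^2 &&\text{in }\Gc\times(0,T),\\
&\partial_\nn\teta=-k(\chi)(\teta-\teta_s),
 \qquad \Sigma\nn+\chi\uu+\alpha(\uu)\ni\mathbf 0 &&\text{in }\Gc\times(0,T).
\end{align*}
It is completed by $\uu=\mathbf 0$ on $\Gamma_1$, by $\Sigma\nn=\mathbf g$ on
$\Gamma_2$, and by homogeneous Neumann conditions for $\teta$ on
$\partial\Omega\setminus\Gc$ and for $\teta_s,\chi$ on $\partial\Gc$. The
operators $\ell$, $\alpha$, $\beta$ are maximal monotone. In the basic example
$\ell=\log$, while $\alpha$ and $\beta$ impose $\uu\cdot\nn\le0$ and
$0\le\chi\le1$.

\subsection{Related literature and the present proof}

The proof in \cite{BBR} adds viscosity to the entropy balances and regularizes
$\ell$, with two independent parameters. The resulting system is split into
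three evolution problems, whose solvability comes from the isothermal theory
and from \cite{DS}. Schauder's theorem yields a local solution, which is then
prolonged. Finally, approximate initial data are constructed and the two
parameters are removed one after the other. The later papers \cite{BBR2,BBR3},
which include friction, also proceed by regularization, Schauder's theorem and
prolongation. Time discretization has been used for phase field systems with an
entropy balance in \cite{CC,CK}, together with Yosida regularizations. It has
also been used for a different thermal model of adhesive contact in \cite{BCR},
where a truncated scheme is solved by the theory of pseudomonotone operators.

We discretize in time and leave $\ell$, $\alpha$, $\beta$ and the initial data
as they are. Three observations keep the argument short.
\begin{enumerate}
\item One time step is a minimization problem in $(\uu,\chi)$ alone, with the
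temperatures appearing as multipliers. It is solvable for every step size, and
the energy estimate follows by comparing the minimizer with the previous state.
\item If $\ell=\partial j$, the coercivity hypothesis of \cite{BBR} gives, after
a normalization, $j^*(y+s)\le e^{C|s|}j^*(y)$. This inequality makes the
functional finite and controls the source $h$.
\item A single lemma on a stationary problem provides the $L^2$ selections of
$\ell(\teta)$, $\ell(\teta_s)$ and $\beta(\chi)$, together with their bounds.
\end{enumerate}
The general ideas have well-known origins. The scheme is a minimizing movement
in the sense of De Giorgi \cite{DG}. Minimization in the phase variable after
eliminating the temperature goes back at least to Luckhaus \cite{Lu}, and
incremental variational principles for thermomechanics are developed in
\cite{YSO,BKNR}. The stationary lemma is a classical argument of Brezis and
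Brezis--Strauss \cite{Br,BS}, which we reproduce. That the exchange term has a
good sign when tested with the entropies was noticed in \cite[Sec.~4.2]{BBR}.
No result of \cite{BBR}, and no existence theorem for evolution equations, is
used below.

\paragraph{Plan of the paper.} Section~\ref{s:main} contains the assumptions and
the statement. In Section~\ref{s:approx} we solve the discrete problem and
estimate its solutions, and in Section~\ref{s:limit} we let the time step tend
to zero. The Appendix proves the stationary lemma and justifies our choice of
trace space.

\section{Main result}\label{s:main}

\subsection{Setup and preliminary results}

Let $\Omega\subset\R^3$ be a smooth bounded domain with
$\partial\Omega=\ol\Gamma_1\cup\ol\Gamma_2\cup\ol\Gamma_c$. The three parts are
disjoint, relatively open and smooth, $\Gamma_1$ has positive measure, and $\Gc$
is flat and identified with a smooth bounded domain of $\R^2$. We omit the
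symbol for traces and put
\begin{gather*}
H=L^2(\Omega),\quad V=H^1(\Omega),\quad H_c=L^2(\Gc),\quad V_c=H^1(\Gc),\\
\WW=\{\vv\in V^3:\ \vv=\mathbf 0\text{ on }\Gamma_1\},\quad
\cH=H\times H_c,\quad \cV=V\times V_c,\quad \cQ=\WW\times V_c.
\end{gather*}
We regard $\cH$ as $L^2(X)$, where $X=\Omega\cup\Gc$ carries volume measure on
$\Omega$ and area measure on $\Gc$. Thus $\cV\subset\cH\subset\cV'$ compactly.
The trace maps $V$ continuously into $L^4(\Gc)$ and compactly into $L^3(\Gc)$.
Moreover, $V_c\subset L^4(\Gc)$ compactly, $H^2(\Gc)\subset L^\infty(\Gc)$, and
\begin{equation}\label{poinc}
\|\Theta\|_\cV\le C\big(\|\nabla\Theta\|_{L^2(X)}+\|\Theta\|_{L^1(X)}\big)
\qquad\text{for all }\Theta\in\cV .
\end{equation}
The forms $a$ and $b$ associated with the tensors $K$ and $K_v$ are symmetric,
continuous and, by Korn's inequality, coercive on $\WW$. Nothing else about them
will be used.

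\paragraph{Convex analysis.} We need three textbook facts.
\begin{itemize}
\item[(C1)] \cite[Prop.~2.11]{Br} Let $\psi:\R\to(-\infty,+\infty]$ be proper,
convex and l.s.c. Its envelope
$\psi_\eps(x)=\min_y\{\psi(y)+|x-y|^2/(2\eps)\}$ is convex with Lipschitz
derivative, and $\psi_\eps\uparrow\psi$ as $\eps\downarrow0$. The minimum is
attained at $y=x-\eps\psi_\eps'(x)$, and $\psi_\eps'(x)\in\partial\psi(y)$.
\item[(C2)] \cite[Ex.~2.3.3, Prop.~2.5]{Br} Let $M$ be maximal monotone from a
Hilbert space $B$ to $B'$, and let $S$ be a finite measure space. Suppose that
$x_i\weakto x$ in $L^2(S;B)$, $y_i\weakto y$ in $L^2(S;B')$, $y_i\in M(x_i)$
a.e., and $\limsup\int_S\langle y_i,x_i\rangle\le\int_S\langle y,x\rangle$. Then
$y\in M(x)$ a.e.
\item[(C3)] Let $f$ be a continuous affine map between Hilbert spaces, with
linear part $P$. Let $G$ be convex, finite and continuous, $\Lambda$ proper,
convex and l.s.c., and $R$ of class $C^1$. If $q$ minimizes $G\circ f+\Lambda+R$,
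then $0\in P^*\partial G(f(q))+\partial\Lambda(q)+R'(q)$. Indeed, variations
along segments give $-R'(q)\in\partial(G\circ f+\Lambda)(q)$, and the sum and
chain rules \cite[Ch.~I, Props.~5.6, 5.7]{ET} apply.
\end{itemize}
The stationary lemma is the following. Its proof is in the Appendix.

\begin{lemma}\label{l:stat}
Let $S$ be a finite measure space and $U$ a Hilbert space continuously embedded
in $L^2(S)$. Let $\fa\ge0$ be a continuous symmetric bilinear form on $U$ such
that $\fa(y,y)+\|y\|_{L^2}^2$ is coercive on $U$ and
\begin{equation}\label{markov}
\varphi(y)\in U,\quad \fa(y,\varphi(y))\ge0\qquad
\text{for all $y\in U$ and all nondecreasing Lipschitz }\varphi:\R\to\R.
\end{equation}
Let $\psi:\R\to(-\infty,+\infty]$ be proper, convex and l.s.c., and let
$f\in L^2(S)$. If $v$ minimizes $\frac12\fa(y,y)+\int_S\psi(y)-\int_Sfy$ over
$y\in U$, then there is $\omega\in L^2(S)$ such that
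\[
\omega\in\partial\psi(v)\ \text{a.e.},\qquad
\fa(v,y)+\int_S\omega y=\int_Sfy\quad\forall y\in U,\qquad
\|\omega\|_{L^2}\le\|f\|_{L^2}.
\]
\end{lemma}

\subsection{Statement of the assumptions}

The hypotheses are those of \cite{BBR}. We write $j^*$ for the convex conjugate
of $j$.
\begin{itemize}
\item[(H1)] $\ell=\partial j$, where $j:\R\to(-\infty,+\infty]$ is proper, convex
and l.s.c. There are $C_1,C_2>0$ such that
$j^*(y)=xy-j(x)\ge C_1|x|-C_2$ whenever $y\in\ell(x)$.
\item[(H2)] $\wh\alpha:H^{1/2}(\Gc)^3\to[0,+\infty]$ is convex and l.s.c., and
$\wh\alpha(\mathbf 0)=0$.
\item[(H3)] $\beta=\partial\wh\beta$, where $\wh\beta:\R\to(-\infty,+\infty]$ is
proper, convex and l.s.c., with domain contained in $[0,+\infty)$.
\item[(H4)] $\lambda\in C^1(\R)$, the functions $\lambda',\sigma',k$ are
Lipschitz on $\R$, and $k\ge0$.
\item[(H5)] $h\in L^2(0,T;V')\cap L^1(0,T;H)$ and $\FF\in L^2(0,T;\WW')$. The
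functional $\FF$ collects the loads $\mathbf f$ and $\mathbf g$.
\item[(H6)] $Z_0=(w_0,z_0)\in\cH$ and $q_0=(\uu_0,\chi_0)\in\cQ$ satisfy
$j^*(Z_0)\in L^1(X)$, $\wh\alpha(\uu_0)<\infty$ and
$\wh\beta(\chi_0)\in L^1(\Gc)$.
\end{itemize}

Let $\WW_0$ be the kernel of the trace on $\Gc$ in $\WW$. Let
$\YY\simeq\WW/\WW_0$ be the space of these traces, so that $\YY'$ is the
annihilator of $\WW_0$ in $\WW'$. We denote by $\alpha$ the subdifferential of
$\wh\alpha$ in the duality between $\YY$ and $\YY'$. Every subgradient of the
functional $\vv\mapsto\wh\alpha(\vv|_\Gc)$ on $\WW$ vanishes on $\WW_0$, so
$\alpha$ is also the subdifferential of this functional.

\begin{remark}\label{r:trace}
In \cite{BBR} the reaction $\eeta\in\alpha(\uu)$ is placed in $H^{-1/2}(\Gc)^3$
and is estimated in $\WW'$. This tacitly uses $\YY=H^{1/2}(\Gc)^3$, which holds
whenever $\ol\Gamma_1\cap\ol\Gamma_c=\emptyset$. When this equality holds,
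Theorem~\ref{t:main} below is exactly \cite[Thm.~1]{BBR}. When it fails, the
statement with $H^{-1/2}(\Gc)^3$ in place of $\YY'$ is false
(Proposition~\ref{p:trace}), so nothing is lost by working with $\YY$.
\end{remark}

\subsection{Variational formulation and statement of the main result}

For $\chi\in V_c$ and $\Theta=(\teta,\teta_s)$, $\Phi=(v,v_s)$ in $\cV$, set
\[
c_\chi(\Theta,\Phi)=\int_\Omega\nabla\teta\cdot\nabla v
+\int_\Gc\nabla\teta_s\cdot\nabla v_s+\int_\Gc k(\chi)(\teta-\teta_s)(v-v_s).
\]
Then $|c_\chi(\Theta,\Phi)|\le C(1+\|\chi\|_{H_c})\|\Theta\|_\cV\|\Phi\|_\cV$ and
$c_\chi(\Theta,\Theta)\ge\|\nabla\Theta\|_{L^2(X)}^2$. The form $c_\chi$ also
satisfies \eqref{markov}, because $k\ge0$ and traces commute with Lipschitz
functions.

\paragraph{Problem (P).} Find $\Theta=(\teta,\teta_s)$, $Z=(w,z)$, $\uu$,
$\eeta$, $\chi$, $\xi$ with
\begin{equation}\label{reg}
\begin{aligned}
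&\Theta\in L^2(0,T;\cV)\cap L^\infty(0,T;L^1(X)),\\
&Z\in L^\infty(0,T;\cH)\cap H^1(0,T;\cV'),\qquad j^*(Z)\in L^\infty(0,T;L^1(X)),\\
&\uu\in H^1(0,T;\WW),\qquad\eeta\in L^2(0,T;\YY'),\\
&\chi\in L^2(0,T;H^2(\Gc))\cap L^\infty(0,T;V_c)\cap H^1(0,T;H_c),\qquad
 \xi\in L^2(0,T;H_c),
\end{aligned}
\end{equation}
such that $Z(0)=Z_0$, $\uu(0)=\uu_0$, $\chi(0)=\chi_0$ and, a.e.\ in $(0,T)$, for
all $\Phi=(v,v_s)\in\cV$ and $\vv\in\WW$,
\begin{gather}
\langle Z_t,\Phi\rangle+c_\chi(\Theta,\Phi)
 =\langle h,v\rangle+\int_\Omega v\dive\uu_t+\int_\Gc\partial_t\lambda(\chi)\,v_s,
 \label{P1}\\
b(\uu_t,\vv)+a(\uu,\vv)+\int_\Omega\teta\dive\vv+\int_\Gc\chi\uu\cdot\vv
 +\langle\eeta,\vv\rangle=\langle\FF,\vv\rangle,\label{P2}\\
\chi_t-\Delta\chi+\xi+\sigma'(\chi)=-\lambda'(\chi)\teta_s-\tfrac12|\uu|^2
 \ \text{ in }\Gc,\qquad\partial_{\nn_s}\chi=0\ \text{ on }\partial\Gc,\label{P3}\\
Z\in\ell(\Theta)\ \text{ a.e.\ in }X,\qquad\eeta\in\alpha(\uu),\qquad
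 \xi\in\beta(\chi)\ \text{ a.e.\ in }\Gc.\label{P4}
\end{gather}
The choices $\Phi=(v,0)$ and $\Phi=(0,v_s)$ in \eqref{P1} give the bulk and the
surface entropy balance.

\begin{maintheorem}[Existence of a global solution]\label{t:main}
Under assumptions {\rm(H1)--(H6)}, Problem {\rm(P)} has a solution for every
$T>0$.
\end{maintheorem}

\paragraph{Two normalizations.} Subtracting $C_2$ from $j$ does not change
$\ell$. Replacing $\wh\beta(x)$ by $\wh\beta(x)+2x^2+C$ and $\sigma'(x)$ by
$\sigma'(x)-4x$ only replaces $\xi$ by $\xi+4\chi$. Since $\wh\beta$ has an affine
minorant, we may therefore assume from now on that
\begin{equation}\label{norm}
C_1|x|\le j^*(y)\ \text{ whenever }y\in\ell(x),\qquad\qquad
\wh\beta(x)\ge x^2\ \text{ for all }x\in\R .
\end{equation}

\begin{lemma}\label{l:exp}
The function $j^*$ is finite and nonnegative, and
$j^*(y+s)\le e^{|s|/C_1}j^*(y)$ for all $y,s\in\R$.
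\end{lemma}

\begin{proof}
Let $p_\eps$ be the envelope of $j^*$, and let $y_\eps=y-\eps p_\eps'(y)$. By
(C1), $p_\eps'(y)\in\partial j^*(y_\eps)$, that is,
$y_\eps\in\ell(p_\eps'(y))$. Hence \eqref{norm} gives
$C_1|p_\eps'(y)|\le j^*(y_\eps)\le p_\eps(y)$ for all $y$. It follows that
$0\le p_\eps(y+s)\le e^{|s|/C_1}p_\eps(y)$. Now let $\eps\downarrow0$ and recall
that $j^*$ is finite at some point.
\end{proof}

\section{Approximation}\label{s:approx}

\subsection{The approximate problem}

Fix $N\in\mathbb N$, and put $\tau=T/N$ and $\delta y^n=(y^n-y^{n-1})/\tau$. Let
$h^n\in H$ and $\FF^n\in\WW'$ be the means of $h$ and $\FF$ over
$((n-1)\tau,n\tau]$. Constants denoted by $c,C>0$ do not depend on $\tau$ or
$n$. For $q=(\uu,\chi)\in\cQ$ and $Z\in\cH$ define
\begin{gather*}
E(q)=\tfrac12a(\uu,\uu)+\wh\alpha(\uu)
 +\int_\Gc\Big(\tfrac12|\nabla\chi|^2+\wh\beta(\chi)+\tfrac12\chi|\uu|^2\Big),\\
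\cD(q)=b(\uu,\uu)+\|\chi\|_{H_c}^2,\qquad J^*(Z)=\int_Xj^*(Z).
\end{gather*}
Since $\chi\ge0$ whenever $E(q)<\infty$, \eqref{norm} gives
$E(q)\ge c\|q\|_\cQ^2$.

We start from $Z^0=Z_0$ and $q^0=q_0$. Suppose that $Z^{n-1}\in\cH$ and
$q^{n-1}=(\uu^{n-1},\chi^{n-1})\in\cQ$ are known, and that the energy
\[
\cE_{n-1}=J^*(Z^{n-1})+E(q^{n-1})
\]
is finite. Write $c_n=c_{\chi^{n-1}}$, and define bounded linear maps
$P_n:\cQ\to\cH$ and $L_n:\cQ\to\R$ by
\[
P_n(\vv,\zeta)=\big(\dive\vv,\ \lambda'(\chi^{n-1})\zeta\big),\qquad
L_n(\vv,\zeta)=\langle\FF^n,\vv\rangle-\int_\Gc\sigma'(\chi^{n-1})\zeta .
\]
The temperatures are eliminated through the conjugate functional
\[
G_n(f)=\sup_{\Theta\in\cV}\Big\{\langle f,\Theta\rangle-\int_Xj(\Theta)
 -\frac\tau2c_n(\Theta,\Theta)\Big\},\qquad f\in\cV'.
\]

\paragraph{Problem $(\mathrm P_\tau)$.} With
$f_n(q)=Z^{n-1}+\tau(h^n,0)+P_n(q-q^{n-1})$, find a minimizer $q^n\in\cQ$ of
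\[
I_n(q)=G_n(f_n(q))+E(q)+\frac1{2\tau}\cD(q-q^{n-1})-L_n(q-q^{n-1}).
\]

\subsection{Existence for Problem $(\mathrm P_\tau)$}

\begin{lemma}\label{l:G}
\begin{itemize}
\item[\rm(a)] $G_n$ is convex, finite and continuous on $\cV'$.
\item[\rm(b)] If $f\in\cH$ and $\Theta\in\partial G_n(f)\subset\cV$, then there
is $Z\in\cH$ with $Z\in\ell(\Theta)$ a.e.\ and
\[
Z+\tau c_n(\Theta,\cdot)=f\ \text{ in }\cV',\qquad\|Z\|_\cH\le\|f\|_\cH,\qquad
G_n(f)=J^*(Z)+\frac\tau2c_n(\Theta,\Theta).
\]
\item[\rm(c)] $G_n(f_n(q^{n-1}))\le e^{C\tau\|h^n\|_{V'}}J^*(Z^{n-1})
+C\tau\|h^n\|_{V'}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) $G_n$ is the conjugate of a proper, convex, l.s.c.\ functional on $\cV$.
Given $f\in\cV'$, by \eqref{poinc} there is $M$ with
$\langle f,\Theta\rangle\le M(\|\nabla\Theta\|_{L^2}+\|\Theta\|_{L^1})$. Hence
$G_n(f)\le M^2/(2\tau)+|X|\max j^*(\pm M)$, which is finite by
Lemma~\ref{l:exp}. A finite convex l.s.c.\ function on a Banach space is
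continuous.

(b) The inclusion $\Theta\in\partial G_n(f)$ means that $\Theta$ attains the
supremum defining $G_n(f)$. Lemma~\ref{l:stat}, with $\fa=\tau c_n$ and $\psi=j$,
provides $Z$, the equation and the bound. For the last identity, insert
$\langle f,\Theta\rangle=\int_XZ\Theta+\tau c_n(\Theta,\Theta)$ and use
$Z\Theta-j(\Theta)=j^*(Z)$.

(c) Let $m$ be the mean of $h^n$ over $\Omega$, so that $|m|\le C\|h^n\|_{V'}$.
By the Poincar\'e--Wirtinger inequality,
\[
\int_\Omega(h^n-m)\teta\le C\|h^n\|_{V'}\|\nabla\teta\|_{L^2}
\le\tfrac12c_n(\Theta,\Theta)+C\|h^n\|_{V'}^2\qquad\forall\,\Theta\in\cV.
\]
Therefore
$G_n(f_n(q^{n-1}))\le J^*(Z^{n-1}+\tau(m,0))+C\tau\|h^n\|_{V'}^2$, and
Lemma~\ref{l:exp} concludes the proof.
\end{proof}

\begin{proposition}\label{p:step}
Problem $(\mathrm P_\tau)$ has a solution $q^n=(\uu^n,\chi^n)$, with
$\chi^n\in H^2(\Gc)$. There are $\Theta^n\in\cV$, $Z^n\in\cH$, $\eeta^n\in\YY'$
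and $\xi^n\in H_c$ such that, for all $\vv\in\WW$,
\begin{gather}
\delta Z^n+c_n(\Theta^n,\cdot)=(h^n,0)+P_n\delta q^n\quad\text{in }\cV',\label{D1}\\
b(\delta\uu^n,\vv)+a(\uu^n,\vv)+\int_\Omega\teta^n\dive\vv
 +\int_\Gc\chi^n\uu^n\cdot\vv+\langle\eeta^n,\vv\rangle=\langle\FF^n,\vv\rangle,
 \label{D2}\\
-\Delta\chi^n+\xi^n=r^n:=-\delta\chi^n-\sigma'(\chi^{n-1})
 -\lambda'(\chi^{n-1})\teta_s^n-\tfrac12|\uu^n|^2,\qquad
 \partial_{\nn_s}\chi^n=0,\label{D3}\\
Z^n\in\ell(\Theta^n),\qquad\eeta^n\in\alpha(\uu^n),\qquad\xi^n\in\beta(\chi^n).
 \label{D4}
\end{gather}
Moreover, with $\cE_n=J^*(Z^n)+E(q^n)$,
\begin{gather}
\cE_n+\frac\tau2c_n(\Theta^n,\Theta^n)+\frac\tau2\cD(\delta q^n)
 \le e^{C\tau\|h^n\|_{V'}}\cE_{n-1}+C\tau\|h^n\|_{V'}^2+\tau L_n(\delta q^n),
 \label{I1}\\
\|\xi^n\|_{H_c}+\|\chi^n\|_{H^2(\Gc)}\le C\big(\|r^n\|_{H_c}+\|\chi^n\|_{H_c}\big),
 \label{I2}\\
\|Z^n\|_\cH\le\|Z^{n-1}\|_\cH+\tau\|h^n\|_H+\tau\|P_n\delta q^n\|_\cH.\label{I3}
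\end{gather}
In particular $\cE_n<\infty$, and the construction can be repeated up to $n=N$.
\end{proposition}

\begin{proof}
The functional $I_n$ is finite at $q^{n-1}$. It is coercive, because
$E(q)\ge c\|q\|_\cQ^2$ and $G_n$ has a continuous affine minorant. All its terms
are convex and l.s.c., except for $\frac12\int_\Gc\chi|\uu|^2$, which is
sequentially weakly continuous by compactness in $L^3(\Gc)$. So a minimizer
$q^n$ exists.

Apply (C3) with $\Lambda(q)=\wh\alpha(\uu)+\Lambda_c(\chi)$, where
$\Lambda_c(\chi)=\int_\Gc(\frac12|\nabla\chi|^2+\wh\beta(\chi))$. The term
$R=I_n-G_n\circ f_n-\Lambda$ is a continuous polynomial on $\cQ$. We obtain
$\Theta^n\in\partial G_n(f_n(q^n))$ and $\eeta^n\in\alpha(\uu^n)$ such that
\eqref{D2} holds and $r^n\in\partial\Lambda_c(\chi^n)$.

Here $r^n\in H_c$, since $\lambda'(\chi^{n-1})$, $\teta_s^n$ and $|\uu^n|$ lie in
$L^4(\Gc)$. As $\chi^n$ minimizes $\Lambda_c(\zeta)-\int_\Gc r^n\zeta$ over
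$\zeta\in V_c$, Lemma~\ref{l:stat} gives $\xi^n\in\beta(\chi^n)$ with
$\|\xi^n\|_{H_c}\le\|r^n\|_{H_c}$, and the weak form of \eqref{D3}. The $H^2$
regularity of the Neumann problem yields \eqref{D3} and \eqref{I2}.

Lemma~\ref{l:G}(b) with $f=f_n(q^n)$ gives $Z^n\in\ell(\Theta^n)$, \eqref{D1}
and \eqref{I3}. Finally, \eqref{I1} is the inequality $I_n(q^n)\le I_n(q^{n-1})$,
with the left side evaluated by Lemma~\ref{l:G}(b) and the right side estimated
by Lemma~\ref{l:G}(c).
\end{proof}

\subsection{Global estimates}

\begin{lemma}\label{l:est}
We have
\begin{gather}
\max_n\big(J^*(Z^n)+\|q^n\|_\cQ\big)
 +\sum_n\tau\big(\|\Theta^n\|_\cV^2+\cD(\delta q^n)\big)\le C,\label{E1}\\
\sum_n\tau\big(\|\xi^n\|_{H_c}^2+\|\chi^n\|_{H^2(\Gc)}^2
 +\|\delta Z^n\|_{\cV'}^2+\|\eeta^n\|_{\WW'}^2\big)\le C,\label{E2}\\
\max_n\|Z^n\|_\cH\le C,\label{E3}
\end{gather}
where the sums run over $1\le n\le N$.
\end{lemma}

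\begin{proof}
By Young's inequality and (H4),
$L_n(\delta q^n)\le\frac14\cD(\delta q^n)+C(1+\|\FF^n\|_{\WW'}^2+\cE_{n-1})$.
Thus \eqref{I1} implies
\[
1+\cE_n+d_n\le e^{\rho_n}(1+\cE_{n-1}),
\]
where $d_n=\frac\tau2c_n(\Theta^n,\Theta^n)+\frac\tau4\cD(\delta q^n)$ and
$\rho_n=C\tau(1+\|h^n\|_{V'}^2+\|\FF^n\|_{\WW'}^2)$. By (H5),
$\sum_n\rho_n\le C$. Induction now gives
\[
1+\cE_n+\sum_{i\le n}d_i\le e^{\rho_1+\dots+\rho_n}(1+\cE_0)\le C .
\]
Since $C_1\|\Theta^n\|_{L^1(X)}\le J^*(Z^n)$ by \eqref{norm}, this and
\eqref{poinc} prove \eqref{E1}.

In particular, $\uu^n$, $\chi^n$, $k(\chi^n)$ and $\lambda'(\chi^n)$ are bounded
in $L^4(\Gc)$. H\"older's inequality in \eqref{D1}--\eqref{D3} then shows that
\[
\|r^n\|_{H_c}+\|\delta Z^n\|_{\cV'}+\|\eeta^n\|_{\WW'}
\le C\big(1+\cD(\delta q^n)^{1/2}+\|\Theta^n\|_\cV+\|h^n\|_{V'}
 +\|\FF^n\|_{\WW'}\big).
\]
Together with \eqref{I2} and \eqref{E1}, this gives \eqref{E2}.

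For \eqref{E3} we sum \eqref{I3}. We have
$\sum_n\tau\|h^n\|_H\le\|h\|_{L^1(0,T;H)}$ and
$\tau\|P_1\delta q^1\|_\cH\le C\|q^1-q^0\|_\cQ\le C$. For $n\ge2$, the embedding
$H^2(\Gc)\subset L^\infty(\Gc)$ yields
\[
\|P_n\delta q^n\|_\cH\le C\big(1+\|\chi^{n-1}\|_{H^2(\Gc)}\big)\cD(\delta q^n)^{1/2}.
\]
Hence $\sum_n\tau\|P_n\delta q^n\|_\cH\le C$ by the Cauchy--Schwarz inequality,
\eqref{E1} and \eqref{E2}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:limit}

Given a sequence $(y^n)$, let $\ol y$ and $\ul y$ be the step functions equal to
$y^n$ and $y^{n-1}$ on $((n-1)\tau,n\tau]$. Let $\wh y$ be the continuous
piecewise affine interpolant, so that $\wh y_t=\delta y^n$ on that interval. We
omit the index $\tau$, and all limits are taken along a subsequence
$\tau\to0$. Note that $\ol h\to h$ in $L^2(0,T;V')$ and $\ol\FF\to\FF$ in
$L^2(0,T;\WW')$.

\paragraph{Step 1: compactness.} If $\sum_n\tau\|\delta y^n\|_B^2\le C$ in a
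Banach space $B$, then the functions $\wh y$ are uniformly $\frac12$-H\"older
continuous in $B$ and
\begin{equation}\label{close}
\sup_t\big(\|\ol y(t)-\wh y(t)\|_B+\|\ul y(t)-\wh y(t)\|_B\big)\le C\sqrt\tau .
\end{equation}
If in addition all $y^n$ stay in a fixed compact subset of $B$, the three
interpolants converge uniformly in $B$ to the same limit, by the
Arzel\`a--Ascoli theorem. Lemma~\ref{l:est} therefore gives limits such that
\begin{align*}
&\ol\Theta\weakto\Theta\ \text{ in }L^2(0,T;\cV),
&&\wh Z\overset*\weakto Z\ \text{ in }L^\infty(0,T;\cH)\cap H^1(0,T;\cV'),\\
&\wh\uu\weakto\uu\ \text{ in }H^1(0,T;\WW),
&&\wh\chi\overset*\weakto\chi\ \text{ in }L^\infty(0,T;V_c)\cap H^1(0,T;H_c),\\
&\ol\uu\weakto\uu\ \text{ in }L^2(0,T;\WW),
&&\ol\chi\weakto\chi\ \text{ in }L^2(0,T;H^2(\Gc)),\\
&\ol\eeta\weakto\eeta\ \text{ in }L^2(0,T;\YY'),
&&\ol\xi\weakto\xi\ \text{ in }L^2(0,T;H_c),
\end{align*}
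and, uniformly in time,
\begin{equation}\label{strong}
\ol Z\to Z\ \text{in }\cV',\quad\ \dive\ol\uu\to\dive\uu\ \text{in }V',\quad\
\ol\uu\to\uu\ \text{in }H_c^3,\quad\ \ol\chi,\ul\chi\to\chi\ \text{in }L^4(\Gc).
\end{equation}
For the last convergence we take $B=H_c$ and then use
$\|\zeta\|_{L^4(\Gc)}^2\le C\|\zeta\|_{H_c}\|\zeta\|_{V_c}$. The initial
conditions pass to the limit, since evaluation at $t=0$ is weakly continuous on
$H^1(0,T;B)$.

\paragraph{Step 2: the equations.} By (H4) and \eqref{strong}, the coefficients
$k(\ul\chi)$, $\lambda'(\ul\chi)$, $\sigma'(\ul\chi)$ and $\ol\chi$ converge in
$L^\infty(0,T;L^4(\Gc))$. The factors they multiply in \eqref{D1}--\eqref{D3},
namely $\ol\teta$, $\ol\teta_s$, $\wh\chi_t$ and $\ol\uu$, converge weakly in
$L^2(0,T;L^2(\Gc))$. So the products converge weakly in $L^2(0,T;L^{4/3}(\Gc))$,
which suffices because the test functions lie in $L^4(\Gc)$. Also,
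$|\ol\uu|^2\to|\uu|^2$ in $L^\infty(0,T;L^1(\Gc))$. The other terms, and the
Neumann condition, are linear. Since $\lambda'(\chi)\chi_t=\partial_t\lambda(\chi)$,
we obtain \eqref{P1}--\eqref{P3}.

\paragraph{Step 3: the inclusions.} We apply (C2) to \eqref{D4}. By
\eqref{strong} and \eqref{E3}, $\ol Z\weakto Z$ in $L^2(0,T;\cH)$ and
\[
\int_0^T\!\!\int_X\ol Z\,\ol\Theta=\int_0^T\langle\ol Z,\ol\Theta\rangle
\to\int_0^T\!\!\int_XZ\Theta,\qquad
\int_0^T\!\!\int_\Gc\ol\xi\,\ol\chi\to\int_0^T\!\!\int_\Gc\xi\chi .
\]
Hence $Z\in\ell(\Theta)$ and $\xi\in\beta(\chi)$.

To identify $\eeta$, take $\vv=\ol\uu-\uu$ in \eqref{D2} and integrate in time.
The term with $\ol\FF$ tends to zero. So do the terms with $\ol\teta$ and
$\ol\chi\,\ol\uu$, by \eqref{strong}, because these functions are bounded in
$L^2(0,T;V)$ and $L^2(0,T;H_c^3)$ respectively. Next,
$\int_0^Ta(\ol\uu,\ol\uu-\uu)\ge\int_0^Ta(\uu,\ol\uu-\uu)\to0$. Finally, by
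\eqref{close} with $B=\WW$ and since $\wh\uu(0)=\uu(0)$,
\[
\int_0^Tb(\wh\uu_t,\ol\uu-\uu)
=\tfrac12b(\wh\uu-\uu,\wh\uu-\uu)\big|_{t=T}+\int_0^Tb(\uu_t,\wh\uu-\uu)
 +O(\sqrt\tau)\ge o(1).
\]
Thus $\limsup\int_0^T\langle\ol\eeta,\ol\uu-\uu\rangle\le0$, and (C2) gives
$\eeta\in\alpha(\uu)$.

\paragraph{Step 4: the remaining regularity.} By \eqref{strong} and \eqref{E3},
$\ol Z(t)\weakto Z(t)$ in $\cH$ for every $t\in(0,T]$. The functional $J^*$ is
convex and l.s.c.\ on $\cH$, so \eqref{E1} gives $J^*(Z(t))\le C$. As $j^*\ge0$,
this means $j^*(Z)\in L^\infty(0,T;L^1(X))$. Then
$\Theta\in L^\infty(0,T;L^1(X))$ by \eqref{norm} and $Z\in\ell(\Theta)$. The rest
of \eqref{reg} was obtained in Step~1, and the proof is complete.\qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:stat}]
Let $\mathcal F$ be the functional minimized by $v$. It is proper, since
$U$ contains the constants by \eqref{markov}. For $0<\eps\le1$ let
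$\mathcal F_\eps$ be the same functional with $\psi_\eps$ in place of $\psi$. The
functions $\psi_\eps\ge\psi_1$ have a common affine minorant, so
$\mathcal F_\eps(y)+\frac12\|y-v\|_{L^2}^2$ is coercive on $U$, uniformly in
$\eps$. Its minimizer $v_\eps$ satisfies
\begin{equation}\label{A1}
\mathcal F_\eps(v_\eps)+\tfrac12\|v_\eps-v\|_{L^2}^2\le\mathcal F_\eps(v)\le\mathcal F(v).
\end{equation}
Hence $v_\eps\weakto v_*$ in $U$ along a sequence $\eps\downarrow0$. For fixed
$\eps'$ we have $\liminf\mathcal F_\eps(v_\eps)\ge\mathcal F_{\eps'}(v_*)$.
Letting $\eps'\downarrow0$, monotone convergence gives
$\liminf\mathcal F_\eps(v_\eps)\ge\mathcal F(v_*)\ge\mathcal F(v)$. By
\eqref{A1}, it follows that $v_\eps\to v$ in $L^2(S)$.

With $\omega_\eps=\psi_\eps'(v_\eps)$, the Euler equation for $v_\eps$ reads
\[
\fa(v_\eps,y)+\int_S\omega_\eps y=\int_S(f+v-v_\eps)y\qquad\forall y\in U.
\]
By \eqref{markov} we may take $y=\omega_\eps$, which gives
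$\|\omega_\eps\|_{L^2}\le\|f+v-v_\eps\|_{L^2}$. Any weak limit point $\omega$ of
$\omega_\eps$ thus satisfies the required equation and bound. Finally,
$\omega_\eps\in\partial\psi(v_\eps-\eps\omega_\eps)$ and
$v_\eps-\eps\omega_\eps\to v$ in $L^2(S)$, so $\omega\in\partial\psi(v)$ by (C2).
\end{proof}

The next result supports Remark~\ref{r:trace}. It is not used in the proof of
Theorem~\ref{t:main}.

\begin{proposition}\label{p:trace}
Suppose that $\YY\neq H^{1/2}(\Gc)^3$. Then there are data satisfying
{\rm(H1)--(H6)}, with $\FF$ given by a volume force in $H^3$, for which
Problem~{\rm(P)} has no solution if $\eeta(t)$ is required to be a subgradient
of $\wh\alpha$ in $H^{-1/2}(\Gc)^3$.
\end{proposition}

\begin{proof}
The space $\YY$ contains $C_c^\infty(\Gc)^3$, so it is dense in $H^{1/2}(\Gc)^3$
\cite[Ch.~1, Thm.~11.1]{LM}. Since $H^3$ is dense in $\WW'$ and $\WW_0$ is a
proper closed subspace of $\WW$, there is a time-independent $\FF\in H^3$ such
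that the solution $\uu_*\in\WW$ of $a(\uu_*,\cdot)=\FF$ is not in $\WW_0$. Let
$\uu_0$ be the $a$-orthogonal projection of $\uu_*$ onto $\WW_0$. Then
$\eeta_*=a(\uu_*-\uu_0,\cdot)$ is a nonzero element of $\YY'$, and it has at most
one continuous extension to $H^{1/2}(\Gc)^3$. Choose
$\mathbf y\in H^{1/2}(\Gc)^3\setminus\YY$ on which this extension, if it exists,
does not vanish. This is possible because a vector space is not the union of two
proper subspaces.

Let $j$ and $\wh\alpha$ be the indicator functions of $\{0\}$ and of the line
$\R\mathbf y$, and choose any admissible values for the other data. A solution
must have $\teta=0$ and $\uu(t)\in\WW_0$. Testing \eqref{P2} with $\uu-\uu_0$
gives $\uu\equiv\uu_0$, so $\eeta(t)$ extends $\eeta_*$. But every subgradient of
$\wh\alpha$ at $\mathbf 0$ vanishes on $\mathbf y$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Lu} S.~Luckhaus, Solutions for the two-phase Stefan problem with the
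Gibbs--Thomson law for the melting temperature, \emph{European J. Appl. Math.} 1
(1990), 101--111.
\end{thebibliography}

\end{document}
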